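\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bd}{\partial\Omega_d}
\newcommand{\br}{\partial_\rho\Omega}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Dim}{Dim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}

\begin{document}

\title{Dimension of the boundary by counting lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Kl\'en and Suomala for the
Hausdorff and packing dimensions of the boundary of a John domain in a
metric defined by a density. Their H\"older estimate for the metric is
replaced by a count of lattice points.
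\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A continuous function $\rho>0$ on a domain $\Omega\subsetneq\R^n$ gives
each rectifiable curve $\gamma\subset\Omega$ the length
\[\ell_\rho(\gamma)=\int_\gamma\rho(z)\,|dz|.\]
The infimum of these lengths over the curves from $x$ to $y$ is a metric
$d_\rho(x,y)$. For $\rho\equiv1$ it is the internal metric $d(x,y)$.
Completing $\Omega$ in $d_\rho$ and in $d$ produces two boundaries, $\br$
and $\bd$. The problem is to compute the Hausdorff dimension
$\dim_\rho(\br)$ and the packing dimension $\Dim_\rho(\br)$ from the
growth of $\rho$.

When $\rho=|f'|$ and $f$ is conformal, this is a question about boundary
distortion, for which we refer to Makarov \cite{Mak}. The wider class of
conformal densities on the ball was studied by Bonk, Koskela and Rohde
\cite{BKR} and by Bonk and Koskela \cite{BK}. Kl\'en and Suomala \cite{KS}
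treated general densities on John domains.

Write $\delta(z)$ for the Euclidean distance from $z$ to $\partial\Omega$.
In the model case $\rho=\delta^\beta$ on a ball, with $-1<\beta<0$,
boundary distances are raised to the power $1+\beta$, up to constants, and
so dimensions are divided by $1+\beta$. The theorem of Kl\'en and Suomala
lets the exponent vary from point to point. (The terminology is explained
in Section~\ref{sec:notation}.)

\begin{thm}[{\cite[Theorem 1.1]{KS}}]\label{thm:intro}
Let $\rho$ be a density with $\inf\rho>0$ on a John domain
$\Omega\subset\R^n$. Assume that for every $x\in\bd$ the ratio
$\log\rho(z)/\log\delta(z)$ has a limit $i(x)>-1$ as $z\in\Omega$ tends to
$x$ in the internal metric. Then
\begin{align*}
\dim_\rho(\br)&=\sup_{\beta>-1}
 \frac{\dim_d\{x\in\bd: i(x)\le\beta\}}{1+\beta},\\
\Dim_\rho(\br)&=\sup_{\beta>-1}
 \frac{\Dim_d\{x\in\bd: i(x)\le\beta\}}{1+\beta}.
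\end{align*}
\end{thm}

We prove this together with its general form \cite[Theorem 4.2]{KS}, in
which the limit need not exist; see Theorem~\ref{thm:general}.

The geometric difficulty lies in the upper bounds. In \cite{KS} they come
from a H\"older estimate $\diam_\rho B_d(x,r)\le r^a$. To obtain it, one
thickens the John curves, glues intersecting ones into cigars of
controlled length, covers $B_d(x,r)$ by boundedly many balls of an
auxiliary cigar distance, integrates $\rho$ along the cigars, and links
the pieces using the connectedness of $B_d(x,r)$.

Our proof does without this estimate, and hence without cigars, the
auxiliary distance and the linking argument. Integration along one John
curve shows that $B_\rho(x,r^a)$ contains a Euclidean ball of radius
comparable to $r$ near $x$. It therefore contains a point of a fixed
lattice of mesh comparable to $r$. Only boundedly many lattice points lie
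near a set of diameter $r$, and this already bounds both dimensions. The
argument also gives more: it uses $\rho$ only inside one cone at each
boundary point (Remarks~\ref{rems}).

Several ideas are borrowed. The lower bounds and the slicing of the range
of exponents follow \cite{KS}, in shortened form. Euclidean balls along
John curves are counted in the proof of \cite[Lemma 3.3]{KS}, and covers
by boundedly many balls are used in \cite[Remark 3.4]{KS} to compare
internal and Euclidean dimensions. Sorting boundary points by the places
that their access curves visit is familiar from the shadows of Whitney
cubes, as in Jones and Smirnov \cite{JS}. No result of these papers is
used in the proofs.

\section{Notation}\label{sec:notation}

Let $\overline\Omega_d=\Omega\cup\bd$ and
$\overline\Omega_\rho=\Omega\cup\br$ be the completions of $\Omega$. The
subscripts $d$, $\rho$ and $e$ on open balls, diameters and dimensions
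refer to $d$, $d_\rho$ and the Euclidean metric. We work in the setting of
\cite{KS}.

\begin{definition}
A continuous $\rho\colon\Omega\to(0,\infty)$ is a \emph{density} if
$\br\ne\emptyset$ and the identity of $\Omega$ extends to a continuous
injection $\overline\Omega_\rho\to\overline\Omega_d$. Through this
injection we regard $\br$ as a subset of $\bd$.
\end{definition}

Suppose that a $1$-Lipschitz path $\gamma\colon(0,r]\to\Omega$ tends to
$x\in\bd$ in the metric $d$ as $t\downarrow0$, and that $\rho\circ\gamma$
is integrable. Then $\gamma(t)$ is also $d_\rho$-Cauchy as $t\downarrow0$,
and the injection sends its limit to $x$. Thus
\begin{equation}\label{eq:path}
x\in\br\quad\text{and}\quad
d_\rho(x,\gamma(r))\le\int_0^r\rho(\gamma(t))\,dt.
\end{equation}
The inclusion $\Omega\subset\R^n$ extends to a $1$-Lipschitz map
$\pi\colon\overline\Omega_d\to\R^n$, which takes $\bd$ into
$\partial\Omega$. In particular, $\delta(z)\le d(x,z)$ for $x\in\bd$ and
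$z\in\Omega$.

Curves are rectifiable, parametrized by arc length, and contained in
$\Omega$ except possibly for their endpoints. For $0<\alpha\le1$, the
domain is \emph{$\alpha$-John} if there is $x_0\in\Omega$ such that from
each point of $\Omega$ some curve $\gamma$ leads to $x_0$ with
$\delta(\gamma(t))\ge\alpha t$ for all $t$. We call these John curves.

In a metric space $X$, let $P^{s,\varepsilon}_X(A)$ be the supremum of
$\sum_j r_j^s$ over disjoint families of balls with centres in $A$ and
radii $r_j\le\varepsilon$, and let
$P^s_X(A)=\lim_{\varepsilon\downarrow0}P_X^{s,\varepsilon}(A)$. The packing
measure $\mathcal P_X^s(A)$ is the infimum of $\sum_jP_X^s(A_j)$ over
countable covers of $A$. With $\mathcal H^s_X$ denoting Hausdorff measure,
\[
\dim_X A=\inf\{s:\mathcal H_X^s(A)=0\},\qquad
\Dim_X A=\inf\{s:\mathcal P_X^s(A)=0\}.
\]
Both dimensions are monotone and countably stable, do not increase under
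$1$-Lipschitz maps, and are at most $n$ for subsets of $\R^n$.

For $x\in\bd$, taking limits over $z\in\Omega$ in the metric $d$, put
\[
i^-(x)=\liminf_{z\to x}\frac{\log\rho(z)}{\log\delta(z)},\qquad
i^+(x)=\limsup_{z\to x}\frac{\log\rho(z)}{\log\delta(z)}.
\]
Thus $\rho\le\delta^{a-1}$ near $x$ if $a<1+i^-(x)$, and
$\rho\ge\delta^{a-1}$ near $x$ if $a>1+i^+(x)$. For $\beta>-1$, put
\begin{align*}
d^\pm(\beta)&=\dim_d\{x\in\br:i^\pm(x)\le\beta\},\\
D^\pm(\beta)&=\Dim_d\{x\in\br:i^\pm(x)\le\beta\}.
\end{align*}

The next condition is \cite[Assumption 2.2]{KS}. It serves in the general
theorem as an alternative to $\inf\rho>0$, and plays no part in
Theorem~\ref{thm:intro}.

\begin{assu}\label{assu}
Given $x\in\br$ and $\varepsilon>0$, every $y$ that is close enough to $x$
in $d_\rho$ can be reached from $x$ by a curve $\gamma$ with
\[
\sup\nolimits_{\gamma}\delta\ge d(x,y)^{1+\varepsilon}
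\quad\text{and}\quad
\ell_\rho(\gamma)\le d_\rho(x,y)^{1-\varepsilon}.
\]
\end{assu}

\section{Preliminary lemmas}

The usual dimension estimate for H\"older maps remains valid if each set
may first be cut into boundedly many pieces. We include the routine proof.

\begin{lemma}\label{lemma:cover}
Let $Y$ and $Z$ be metric spaces, $E\subset Y$, $f\colon E\to Z$ a map,
and $a,N,r_0>0$. Suppose that whenever $0<r<r_0$ and $F\subset Z$ has
diameter at most $r$, the set $f^{-1}(F)$ can be covered by at most $N$
sets of diameter at most $2r^a$. Then
\[a\dim_YE\le\dim_Zf(E)\quad\text{and}\quad a\Dim_YE\le\Dim_Zf(E).\]
\end{lemma}

\begin{proof}
Let $s>\dim_Zf(E)$. Cover $f(E)$ by sets of diameters at most $r_j$, where
$r_j>0$ and $\sum_jr_j^s$ is as small as we like. The hypothesis gives a
cover of $E$ by sets $U_k$ with
$\sum_k(\diam U_k)^{s/a}\le2^{s/a}N\sum_jr_j^s$. Hence $\dim_YE\le s/a$.

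Let $s>\Dim_Zf(E)$. Then $f(E)$ is covered by countably many sets $F$ with
$P^s_Z(F)<\infty$. Fix one of them. For small $r$, a subset of $F$ with
mutual distances at least $r/2$ has $O(r^{-s})$ points, since the balls of
radius $r/4$ about them are disjoint. A maximal such subset yields a cover
of $F$ by $O(r^{-s})$ sets of diameter at most $r$. Taking $3r^a=2^{-k}$
with $k$ large, we cover $f^{-1}(F)$ by $O(2^{ks/a})$ sets of diameter
less than $2^{-k}$. None of these contains the centres of two disjoint
balls with radii in $[2^{-k},2^{1-k})$. Therefore, for $u>s/a$,
\[
P_Y^{u,2^{-j}}(f^{-1}(F))\le C\sum_{k\ge j}2^{ks/a}\,2^{-ku}
\longrightarrow0\quad\text{as }j\to\infty.
\]
Hence $\Dim_YE\le s/a$.
\end{proof}

The John condition enters only through the following lemma.

\begin{lemma}\label{lemma:ball}
Let $\rho$ be a density on an $\alpha$-John domain $\Omega$, let $x\in\bd$,
and let $0<a<1+i^-(x)$. Then $x\in\br$, and for all small $r>0$ there is a
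Euclidean ball $V_r\subset\Omega$ of radius $\alpha r/2$ with
\[V_r\subset B_d(x,2r)\cap B_\rho(x,r^a).\]
\end{lemma}

\begin{proof}
Take John curves $\gamma_k$ starting at points $x_k\in\Omega$ with
$d(x_k,x)\to0$. For large $k$ they are longer than $T=\delta(x_0)/2$. By
the Arzel\`a--Ascoli theorem we may assume that they converge uniformly on
$[0,T]$ to a $1$-Lipschitz path $\gamma$ in $\R^n$. Then
\begin{equation}\label{eq:cone}
B_e(\gamma(t),\alpha t)\subset\Omega\quad\text{and}\quad
d(x,\gamma(t))\le t\qquad(0<t\le T).
\end{equation}
Indeed, the inclusion is inherited from the $\gamma_k$. It shows that
$\gamma_k(t)\to\gamma(t)$ also in $d$, so that
$d(x_k,\gamma_k(t))\le t$ passes to the limit.

Let $V_t=B_e(\gamma(t),\alpha t/2)$ and fix $a<b<1+i^-(x)$. For $z\in V_t$
we have
\[\alpha t/2\le\delta(z)\le d(x,z)<2t.\]
So $\rho\le\delta^{b-1}\le Ct^{b-1}$ on $V_t$ for small $t$, with
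$C=C(\alpha,b)$. By \eqref{eq:path}, $x\in\br$. Following $\gamma$ from
$x$ to $\gamma(r)$ and then a segment to $z\in V_r$, we get
\[d_\rho(x,z)\le C\int_0^rt^{b-1}\,dt+Cr^b<r^a\]
once $r$ is small.
\end{proof}

\section{Dimension estimates}

We first consider sets on which the exponents are bounded on one side.

\begin{lemma}\label{lemma:est}
Let $\rho$ be a density on $\Omega$, let $a>0$, and let
\[
A\subset\{x\in\br:1+i^+(x)<a\},\qquad
B\subset\{x\in\br:1+i^-(x)>a\}.
\]
\begin{enumerate}
\item\label{low} If $\inf\rho>0$ or Assumption~\ref{assu} holds, then
$a\dim_\rho A\ge\dim_dA$.
\item\label{up} If $\Omega$ is a John domain, then
$a\dim_\rho B\le\dim_e\pi(B)\le\min\{n,\dim_dB\}$.
\end{enumerate}
Both claims also hold with $\Dim$ in place of $\dim$.
\end{lemma}

\begin{proof}
\eqref{low} Fix $x\in A$. We claim that
\begin{equation}\label{eq:low}
d_\rho(x,y)\ge d(x,y)^a
\end{equation}
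for all $y\in\br\setminus\{x\}$ close enough to $x$ in $d_\rho$. Put
$r=d(x,y)$, which tends to $0$ with $d_\rho(x,y)$.

Suppose that $a\le1$ or $\inf\rho>0$. Then $\rho\ge r^{a-1}$ on
$\Omega\cap B_d(x,r)$ for small $r$. For $a\le1$ this holds because
$\rho\ge\delta^{a-1}$ and $\delta<r$ there, and for $a>1$ because
$r^{a-1}\to0$. A curve from $x'\in\Omega$ to $y'\in\Omega$ has length at
least $r-d(x,x')-d(y,y')$ inside $B_d(x,r)$. Letting $x'\to x$ and
$y'\to y$ in $d_\rho$, and hence in $d$, gives \eqref{eq:low}.

In the remaining case $a>1$ and Assumption~\ref{assu} holds. Choose
$b>\max\{1,1+i^+(x)\}$ and $\varepsilon>0$ with
$b(1+\varepsilon)<a(1-\varepsilon)$, and let $\gamma$ be the curve from
the assumption. By \eqref{eq:path}, it stays within $\rho$-distance
$d_\rho(x,y)^{1-\varepsilon}$ of $x$. Thus $\rho\ge\delta^{b-1}$ on
$\gamma$ when $y$ is close to $x$. Along $\gamma$ the $1$-Lipschitz
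function $\delta$ rises from $0$ to at least $h=r^{1+\varepsilon}$, so
$\delta\ge h/2$ on a part of length at least $h/2$. For small $r$ we obtain
\[
d_\rho(x,y)^{1-\varepsilon}\ge\ell_\rho(\gamma)\ge(h/2)^b
\ge r^{a(1-\varepsilon)},
\]
which is \eqref{eq:low}.

Thus $A=\bigcup_{m\in\N}A_m$, where $A_m$ consists of the $x\in A$ for
which \eqref{eq:low} holds whenever $d_\rho(x,y)<1/m$. Apply
Lemma~\ref{lemma:cover} to the identity $(A_m,d)\to(A_m,d_\rho)$, with
$N=1$ and exponent $1/a$, and use countable stability.

\eqref{up} Let $\Omega$ be $\alpha$-John. Write $B=\bigcup_{m\in\N}B_m$,
where $B_m$ consists of the $x\in B$ for which a ball $V_r$ as in
Lemma~\ref{lemma:ball} exists for all $0<r<1/m$. Fix such an $r$, a set
$F\subset\R^n$ of diameter at most $r$, and a point $w\in F$.

If $x\in B_m$ and $\pi(x)\in F$, then the ball $V_r$ belonging to $x$
contains a point $p$ of the lattice $\frac{\alpha r}{2n}\Z^n$. This point
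satisfies
\[|p-w|<3r\quad\text{and}\quad d_\rho(x,p)<r^a.\]
At most $N=(1+12n/\alpha)^n$ lattice points satisfy the first inequality.
By the second, $B_m\cap\pi^{-1}(F)$ is covered by at most $N$ balls
$B_\rho(p,r^a)$. Lemma~\ref{lemma:cover}, applied to
$\pi\colon(B_m,d_\rho)\to\R^n$, and countable stability give the first
inequality in \eqref{up}. The second holds because $\pi$ is $1$-Lipschitz
for $d$.
\end{proof}

We can now prove \cite[Theorem 4.2]{KS}. There the John condition and
Assumption~\ref{assu} are imposed together; we list each where it is
needed.

\begin{thm}\label{thm:general}
Let $\rho$ be a density on $\Omega\subset\R^n$. If $\inf\rho>0$ or
Assumption~\ref{assu} holds, then
\begin{equation}\label{eq:lower}
\dim_\rho(\br)\ge\sup_{\beta>-1}\frac{d^+(\beta)}{1+\beta},\qquad
\Dim_\rho(\br)\ge\sup_{\beta>-1}\frac{D^+(\beta)}{1+\beta}.
\end{equation}
If $\Omega$ is a John domain, then $G=\{x\in\br:i^-(x)>-1\}$ satisfies
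\begin{equation}\label{eq:upper}
\dim_\rho G\le\sup_{\beta>-1}\frac{d^-(\beta)}{1+\beta},\qquad
\Dim_\rho G\le\sup_{\beta>-1}\frac{D^-(\beta)}{1+\beta}.
\end{equation}
\end{thm}

\begin{proof}
For \eqref{eq:lower}, apply Lemma~\ref{lemma:est}~\eqref{low} to
$A=\{x\in\br:i^+(x)\le\beta\}$ and let $a\downarrow1+\beta$.

Let $S$ be the first supremum in \eqref{eq:upper} and fix $\lambda>1$. The
set $G$ is the union of $G_\infty=\{x\in G:i^-(x)=\infty\}$ and the sets
\[G_k=\{x\in G:\lambda^k<1+i^-(x)\le\lambda^{k+1}\},\qquad k\in\Z.\]
Lemma~\ref{lemma:est}~\eqref{up} gives
\[\dim_\rho G_k\le\lambda^{-k}d^-(\lambda^{k+1}-1)\le\lambda S.\]
It also gives $\dim_\rho G_\infty\le n/a$ for every $a>0$, so
$\dim_\rho G_\infty=0$. Hence $\dim_\rho G\le\lambda S$, and we let
$\lambda\downarrow1$. The same lines, with $\Dim$ and $D^-$, prove the
second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
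Since $i^-=i^+=i>-1$ on $\bd$, Lemma~\ref{lemma:ball} shows that
$G=\br=\bd$. The bounds \eqref{eq:lower} and \eqref{eq:upper} therefore
coincide and give the stated formulas.
\end{proof}

\begin{rems}\label{rems}
\textit{a)} The proof of Lemma~\ref{lemma:est}~\eqref{up} uses only a path
satisfying \eqref{eq:cone} at each $x\in B$, and the values of $\rho$ on
the balls $V_t$ along it. Its conclusion thus holds in any domain, provided
that each $x\in B$ has such a path with
\[
1+\liminf_{t\downarrow0}\,\inf_{z\in V_t}
\frac{\log\rho(z)}{\log\delta(z)}>a.
\]
By countable stability, $\alpha$ may depend on $x$. In
\cite[Section 5]{KS}, limits along fixed curves are treated by a separate
argument, under a Gehring--Hayman type condition.

\textit{b)} A bound on cones alone does not give the H\"older estimate
mentioned in the introduction. The function $\rho(z)=|z|/\operatorname{Im}z$
on the upper half-plane is bounded in each non-tangential cone at $0$, yet
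every half-disc centred at $0$ has infinite $\rho$-diameter.
\end{rems}

\begin{thebibliography}{9}

\bibitem{BK} M. Bonk and P. Koskela,
\emph{Conformal metrics and size of the boundary},
Amer. J. Math. \textbf{124} (2002), 1247--1287.

\bibitem{BKR} M. Bonk, P. Koskela and S. Rohde,
\emph{Conformal metrics on the unit ball in Euclidean space},
Proc. London Math. Soc. (3) \textbf{77} (1998), 635--664.

\bibitem{JS} P. W. Jones and S. K. Smirnov,
\emph{Removability theorems for Sobolev functions and quasiconformal maps},
Ark. Mat. \textbf{38} (2000), 263--279.

\bibitem{KS} R. Kl\'en and V. Suomala,
\emph{Dimension of the boundary in different metrics},
Math. Scand. \textbf{112} (2013), 275--301. Statement numbers refer to
arXiv:1005.1808.

\bibitem{Mak} N. G. Makarov,
\emph{Probability methods in the theory of conformal mappings},
Algebra i Analiz \textbf{1} (1989), no.~1, 3--59; English translation in
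Leningrad Math. J. \textbf{1} (1990), 1--56.

\end{thebibliography}

\end{document}
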